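# Optimal Crosstalk Suppression in Quantum Spread-Spectrum CDMA Communication Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how strongly a direct-sequence quantum code division multiple access (QCDMA) system can reject inter-user interference. The setting is that of Dastgheib, Salehi and Rezai: $M$ users, $N$ chips, a star coupler, and a narrow-band filter of time-bandwidth product $W$. Random codes leave a crosstalk of about $W/K$, where $K=N/M$. We prove that the least crosstalk $\mathcal J^*$ over all phase codes satisfies
$$\ln(1/\mathcal J^*)=\Theta\big(\sqrt K\,\ln(1+\sqrt K/W)+\ln W\big)$$
for large $K$, uniformly in $M\ge2$ and $1\le W\le K$. For fixed $M$ and $W$, this replaces a $1/N$ decay by $\exp(-\Theta(\sqrt N\ln N))$. The key step shows that the shortest set of $M$ phase codes whose pairwise products have spectral nulls of order $m$ has length $\Theta(Mm^2)$. Crosstalk also bounds the distance between the network and $M$ independent loss channels, for arbitrary entangled inputs. Explicit binary codes with superpolynomially small crosstalk are given as well.

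## I. Introduction

Quantum networks need many users to share one optical medium without disturbing each other's states. Spread spectrum offers a way to do this with phase modulators and passive filters. Its value depends on how much light from other users survives the filter, since that light causes false detections and decoherence.

Direct-sequence spreading of single photons was demonstrated in [1]. Multiple access schemes followed in [2], [3], and spectrally encoded QCDMA was formulated in [4]. Dastgheib, Salehi and Rezai [5] derived the evolution of creation operators through the direct-sequence system and the photon statistics for two users. They concluded that the intended signal is asymptotically recovered and the others are rejected. That conclusion is supported by numerical examples with random codes, with no rate of convergence and no comparison between codes.

Related questions arise in sequence design. Welch's bound [6] has been extended to ambiguity functions [7], [8]. Prouhet–Thue–Morse designs give spectral nulls whose order is logarithmic in the length [9], [10]. Higher orders are obtained with amplitude weights [11], which a lossless decoder cannot apply, or with switching times that are not confined to a chip grid [12]. For one sequence with bounded coefficients, Borwein, Erdélyi and Kós [13] showed that the largest null order is $\Theta(\sqrt N)$, and Borwein and Erdélyi [14] found the exponential law for smallness on an arc. These are the single-sequence prototypes of our exponents. In QCDMA every chip has modulus exactly one, and all $M(M-1)/2$ code products must be small together. To our knowledge, the optimal order has not been determined under these constraints.

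This paper determines it, with a construction and a converse that match up to absolute constants in the exponent. At fixed $W$, a crosstalk of $\delta$ requires $\Theta\big((\ln\frac1\delta/\ln\ln\frac1\delta)^2\big)$ chips per user, whereas random codes require about $W/\delta$.

Section II describes the system and relates crosstalk to the received quantum state. Section III treats codes with high-order nulls. Section IV gives the optimal crosstalk and the binary codes. Section V presents a two-user example, and Section VI concludes. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

## II. Quantum Spread Spectrum CDMA System

### A. Signal Description

As in [5], $M\ge2$ synchronized users send rectangular wavepackets of duration $T_p=NT_c$. User $s\in\{0,\dots,M-1\}$ multiplies chip $k\in\{0,\dots,N-1\}$ by $\lambda_{s,k}$, where $|\lambda_{s,k}|=1$. The spreading operator of [5] allows any such phases, and is specialized there to $\pm1$. The star coupler is a unitary matrix with $|B_{rs}|^2=1/M$. Receiver $r$ multiplies chip $k$ by $\lambda_{r,k}^*$ and applies a lossless two-port filter with transmission $H_{\rm T}(\omega)=\sum_l d_le^{-jl\omega T_c}$.

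The chip-time decomposition [5, Corollary 2], whose derivation is unchanged for complex $\lambda_{s,k}$, gives
$$\hat a_s^\dagger\mapsto\sum_{r,q}B_{rs}\big(D_q^{s,r}\hat a'^\dagger_{r,q}+F_q^{s,r}\hat b'^\dagger_{r,q}\big),\qquad D_q^{s,r}=\frac1{\sqrt N}\sum_k d_{q-k}\lambda^*_{r,k}\lambda_{s,k}.\tag{1}$$
The modes $\hat a'$ are transmitted by the filters. The reflected modes $\hat b'$ are discarded.

### B. Crosstalk After the Filter

Put $P(\theta)=|H_{\rm T}(\theta/T_c)|^2\le1$ and $X_{sr}(\theta)=\sum_k\lambda^*_{r,k}\lambda_{s,k}e^{-jk\theta}$. By Parseval's identity, the transmission coefficients of [5] are
$$\mathfrak D^{s,r}=\sum_q|D_q^{s,r}|^2=\frac1{2\pi N}\int_{-\pi}^{\pi}P(\theta)|X_{sr}(\theta)|^2d\theta.\tag{2}$$
The signal coefficient $\mathfrak D=\mathfrak D^{r,r}$ does not depend on the codes.

**Definition 1.** The *crosstalk* at receiver $r$ is $\mathcal I_r=\sum_{s\ne r}\mathfrak D^{s,r}$, and $\bar{\mathcal I}$ is its average over $r$. For the ideal filter with passband
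$$\Omega=[-\pi\epsilon,\pi\epsilon],\qquad\epsilon=W/N\le1,$$
these are written $\mathcal J_r$ and $\bar{\mathcal J}$. The minimum of $\max_r\mathcal J_r$ over all codes is $\mathcal J^*$.

The passband has width $2\pi W/T_p$. Bounding $|X_{rr}|$ by $1/|\sin(\theta/2)|$ outside $\Omega$ shows that the ideal filter has
$$\mathfrak D\ge1-\frac4{\pi^2W}.\tag{3}$$

Results for the ideal filter transfer to other filters by (2). If $P\ge\frac12$ on $\Omega$, then $\mathcal I_r\ge\mathcal J_r/2$. If $P\le\sigma$ outside $\Omega$, then $\mathcal I_r\le\mathcal J_r+(M-1)\sigma$.

### C. The Received Quantum State

Let $\mathbf T_r$ be the matrix with entries $B_{rs}D_q^{s,r}$, with rows indexed by $q$ and columns by $s$. Let $\mathbf T$ stack these matrices, and put $G_r=\mathbf T_r^\dagger\mathbf T_r$. The following extension of the two-user statistics of [5] is an application of standard multiphoton interference methods [15].

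**Proposition 1.** For any input state, the normally ordered characteristic function of the transmitted modes is $\chi_{\rm out}(\zeta)=\chi_{\rm in}(\mathbf T^\dagger\zeta)$. For number states $|n_0,\dots,n_{M-1}\rangle$, the photon counts $\hat N_r$ at the receivers satisfy
$$\Big\langle\prod_r z_r^{\hat N_r}\Big\rangle=\frac{\operatorname{per}A[\mathbf n]}{\prod_s n_s!},\qquad A=\mathbb 1-\sum_r(1-z_r)G_r,$$
where $A[\mathbf n]$ repeats row and column $s$ of $A$ exactly $n_s$ times.

*Proof:* See Appendix A.

Let $\mathcal N$ be the channel from all inputs to all transmitted modes. Let $\mathcal N_0$ be the channel obtained by setting $D^{s,r}=0$ for $s\ne r$. It consists of $M$ independent pure-loss channels of transmissivity $\mathfrak D/M$.

**Theorem 1.** Let $\rho$ be any joint state of the inputs and a reference system, and suppose the total input photon number $\hat n$ obeys $\operatorname{Tr}\rho\,\hat n^2\le E^2$. Then
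$$\tfrac12\|\mathcal N(\rho)-\mathcal N_0(\rho)\|_1\le3E\sqrt{\bar{\mathcal I}}.$$
For some single-photon input, the left side is at least $\bar{\mathcal I}/M$.

*Proof:* See Appendix A.

## III. Quantum Spreading Codes of High Order

Ordinary orthogonality makes $X_{sr}$ vanish at $\theta=0$. Since the filter passes an interval around that point, we ask for a zero of high multiplicity.

**Definition 2.** A code set has *order* $m\ge1$ if
$$\sum_{k=0}^{N-1}\lambda^*_{r,k}\lambda_{s,k}\,p(k)=0$$
for all $s\ne r$ and all polynomials $p$ of degree less than $m$.

**Theorem 2.** There is an absolute integer $C_1$ such that, for all $M\ge2$ and $m\ge1$, a code set of order $m$ exists for every length $N\ge C_1Mm^2$. Conversely, every code set of order $m$ has $N>Mm^2/672$.

*Proof:* See Appendices C and D.

The codes have the form $\lambda_{s,k}=e^{js\varphi_k}$, so one phase sequence serves all users. We start from equally spaced phases in blocks of $\Theta(M)$ chips and correct them by a convergent iteration. Correcting a well-distributed point set with the help of $L^1$ sampling inequalities is the strategy of Bondarenko, Radchenko and Viazovska for spherical designs [16].

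Here the chip times cannot move, and the phases may move only by $O(1/M)$. The initial error must therefore be $O(1/M)$, with no logarithmic factor. The next lemma provides this. It is a rearrangement statement of Steinitz type (compare [17]), and we prove it directly.

**Lemma 1.** For every $R\ge1$, the integers $0,\dots,R-1$ have an ordering $k_1,\dots,k_R$ such that, for all $L\le R$ and all real $h\in C^2[0,R]$,
$$\Big|\sum_{n\le L}h(k_n)-\frac LR\sum_{k=0}^{R-1}h(k)\Big|\le30H,\qquad H=\int_0^R|h'|+R\int_0^R|h''|.$$

*Proof:* See Appendix B.

## IV. Optimal Crosstalk in Quantum Spread Spectrum CDMA

### A. Random and Periodic Codes

Let $K=N/M$, and call $\beta=W/(2K)$ the load. The following baselines use the usual Welch argument [6], [7].

**Proposition 2.**

1. Independent uniformly random binary codes have $\mathbb E\,\mathcal J_r=(M-1)W/N$.
2. If $W\le K$, periodic Fourier codes have $\max_r\mathcal J_r\le4/(\pi^2W)$.
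3. If $M,W\to\infty$ with $\beta\to\beta_0\in(0,\infty)$, then $\mathcal J^*\to\max(0,\beta_0-1)$.

*Proof:* See Appendix F.

In the limit of part 3, random codes have mean crosstalk $2\beta_0$, while the optimum vanishes up to unit load.

### B. The Optimal Decay Rate

Define
$$\Phi=\sqrt K\,\ln\big(1+\sqrt K/W\big).$$
It has order $\sqrt K\ln(e\sqrt K/W)$ for $W\le\sqrt K$, and order $K/W$ for $W\ge\sqrt K$.

**Theorem 3 (Optimal crosstalk).** Let $M\ge2$ and $1\le W\le K$. Every code set satisfies
$$\bar{\mathcal J}\ge W^{-1}e^{-C\Phi},\tag{4}$$
and some code set satisfies
$$\max_r\mathcal J_r\le\min\{W^{-1},\,CWe^{-c\Phi}\}.\tag{5}$$
Consequently, whenever $K$ exceeds an absolute constant,
$$c\,(\Phi+\ln W)\le\ln(1/\mathcal J^*)\le C\,(\Phi+\ln W).\tag{6}$$

*Proof:* See Appendices D and E.

Combining Theorems 1 and 3 gives a quantitative form of the asymptotic statement of [5], together with its converse.

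**Corollary 1.** Let $1\le W\le K$, with $K$ above the constant in Theorem 3. With the ideal filter, there are codes such that every input allowed in Theorem 1 satisfies
$$\tfrac12\|\mathcal N(\rho)-\mathcal N_0(\rho)\|_1\le3E\,(We^{\Phi})^{-c}.$$
For any codes and any filter with $P\ge\frac12$ on $\Omega$, some single-photon input gives a distance of at least $e^{-C\Phi}/(2MW)$.

In particular, for fixed $M$, $W$ and $E\ge1$, the best worst-case distance is $\exp(-\Theta(\sqrt N\ln N))$.

Two remarks concern implementation.

- Multiplying all codes by a common random phase sequence leaves every $X_{sr}$ unchanged. Each user's waveform can therefore still be uniformly random.
- Phase errors of size $\vartheta$ change $\sqrt{\mathcal J_r}$ by at most $2\vartheta\sqrt{M-1}$, by Parseval's identity and the triangle inequality. Hence $O(\Phi+\ln(MW))$ bits per phase preserve (6).

### C. Binary Codes

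Theorem 2 cannot hold with $\pm1$ chips. Boyd [18] proved that a $\pm1$ polynomial with a zero of order $m$ at $1$ has length at least $e^{(1+o(1))\sqrt m}$. Binary codes can nevertheless do much better than random ones. The next construction combines the known product formula for Walsh spectra [19] with Gilbert's greedy selection under a weighted distance.

**Proposition 3.** Let $N$ be a power of two and $1\le W\le K/(2\pi)$. There is an explicit set of $M$ Walsh codes with
$$\max_r\mathcal J_r\le3\exp\Big(-\frac15\ln^2\frac K{2\pi W}\Big).$$

*Proof:* See Appendix G.

## V. Two User Example

Take $M=2$, $N=128$ and the ideal filter with $W=1$. Let $\lambda_{0,k}\lambda_{1,k}$ be the Thue–Morse sequence. Then $|X_{10}(\theta)|=\prod_{i=0}^6|1-e^{-j2^i\theta}|\le2^{21}|\theta|^7$, and (2) gives
$$\mathfrak D^{1,0}\le\frac{\pi^{14}}{15\cdot2^{70}}<6\times10^{-16}.$$
The mean for random codes is $1/128$.

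With on-off keyed single photons, receiver 0 clicks falsely with probability $\mathfrak D^{1,0}/2$ when only user 1 transmits. When both transmit, Proposition 1 gives
$$\mathbb P(\hat N_0=2)=\operatorname{per}G_0\le\tfrac12\mathfrak D\,\mathfrak D^{1,0}.$$
Both probabilities are below $3\times10^{-16}$, and the signal coefficient $\mathfrak D$ is the same as for random codes.

## VI. Conclusion

We determined the optimal crosstalk of direct-sequence QCDMA up to absolute constants in the exponent, jointly in the code length, the number of users and the filter bandwidth. The same exponent controls the convergence of the network to independent loss channels.

The results assume synchronized users and rectangular wavepackets, as the filter analysis of [5] does. They do not remove the $1/M$ loss of the coupler. The constants in Theorems 2 and 3 are not optimized and are far from practical, so Walsh codes are the natural choice at short lengths. We do not claim that Proposition 3 is optimal among binary codes.

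## Appendix A: The Received Quantum State

Equation (1) defines an isometry $V$ from $\mathbb C^M$ into the transmitted and reflected modes. On $n$ photons the network acts as $V^{\otimes n}$.

The transmitted annihilation operators equal $\mathbf T\hat a$ plus operators of vacuum modes. The latter do not contribute to normally ordered expectations, which gives the formula for $\chi_{\rm out}$.

On $n$ photons, $\prod_rz_r^{\hat N_r}$ acts as $Z^{\otimes n}$, where $Z$ equals $z_r$ on the transmitted modes of receiver $r$ and $1$ on the reflected modes. We have $V^\dagger ZV=A$. Expanding the symmetrized input vector gives $\langle\mathbf n|A^{\otimes n}|\mathbf n\rangle=\operatorname{per}A[\mathbf n]/\prod_sn_s!$. This proves Proposition 1.

For Theorem 1, let $\mathbf T_0$ be $\mathbf T$ with the terms $s\ne r$ removed. Then $\mathbf T_0^\dagger\mathbf T_0=\eta\mathbb 1$ with $\eta=\mathfrak D/M\le\frac12$. The Frobenius norm gives
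$$\|\mathbf T-\mathbf T_0\|^2\le\frac1M\sum_{s\ne r}\mathfrak D^{s,r}=\bar{\mathcal I}.$$
An isometry on the discarded modes does not change the channels, so we may take
$$V=\begin{pmatrix}\mathbf T\\ \sqrt{\mathbb 1-\mathbf T^\dagger\mathbf T}\end{pmatrix},\qquad V_0=\begin{pmatrix}\mathbf T_0\\ \sqrt{1-\eta}\,\mathbb 1\end{pmatrix}.$$
For $x\in[0,1]$ we have $|\sqrt{1-x}-\sqrt{1-\eta}|\le\sqrt2|x-\eta|$. The lower blocks therefore differ in norm by at most
$$\sqrt2\,\|\mathbf T^\dagger\mathbf T-\mathbf T_0^\dagger\mathbf T_0\|\le(1+\sqrt2)\|\mathbf T-\mathbf T_0\|.$$
Hence $\|V-V_0\|\le3\sqrt{\bar{\mathcal I}}$. Telescoping gives $\|V^{\otimes n}-V_0^{\otimes n}\|\le3n\sqrt{\bar{\mathcal I}}$.

Now purify $\rho$. Different photon numbers are orthogonal, so the two output vectors differ in norm by at most $3E\sqrt{\bar{\mathcal I}}$. This bounds their trace distance, which cannot grow under a partial trace.

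Finally, a photon from user $s$ is detected at a wrong receiver with probability $\frac1M\sum_{r\ne s}\mathfrak D^{s,r}$ under $\mathcal N$, and never under $\mathcal N_0$. The average of this probability over $s$ is $\bar{\mathcal I}/M$. ∎

## Appendix B: Ordering of the Chips

For $S\subseteq\{0,\dots,R-1\}$, define
$$e(S)=\sum_{k\in S}h(k)-\frac{|S|}R\sum_{k=0}^{R-1}h(k),\qquad \Delta(S)=\max_{x\in\{0,\dots,R\}}\Big||S\cap[0,x)|-\frac{x|S|}R\Big|.$$
The function $e$ is additive over disjoint sets and vanishes on the full set. Summation by parts gives $|e(S)|\le\Delta(S)H$. Also, $\max|h'|$ and $\int|h''|$ are each at most $H/R$.

### A. Reduction to Powers of Two

Write $R=n_1+\dots+n_J$ with distinct powers of two in decreasing order. Let $A_0$ be the full set. Given $A_{i-1}$, put
$$\varrho=\frac{n_{i+1}+\dots+n_J}{|A_{i-1}|}<\frac12.$$
Form $A_i$ by keeping the $\nu$th smallest element of $A_{i-1}$ exactly when $\lfloor\nu\varrho\rfloor>\lfloor(\nu-1)\varrho\rfloor$. Then $|A_i\cap[0,x)|=\lfloor\varrho|A_{i-1}\cap[0,x)|\rfloor$, so by induction
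$$\Delta(A_i)\le\tfrac12\Delta(A_{i-1})+1\le2.$$

The set $S_i=A_{i-1}\setminus A_i$ has $n_i$ elements and $\Delta(S_i)\le4$. We list $S_1$ first, then $S_2$, and so on. The union $S_1\cup\dots\cup S_{i-1}$ is the complement of $A_{i-1}$, so it has $|e|\le2H$. It remains to order one set $S=S_i$, of size $n=2^a$, so that all its initial segments have $|e|\le28H$.

### B. Repeated Halving

Since $\Delta(S)\le4$, two elements of $S$ whose ranks differ by $u$ are at distance at most $(u+8)R/n$.

We build a binary tree of subsets with root $S$. Each node at depth $\ell$ will contain exactly one element from each successive group of $2^\ell$ elements of $S$. Given such a node with $\ell<a$, pair its elements in increasing order as $x_1<y_1<x_2<y_2<\cdots$. Then
$$y_i-x_i\le\gamma_\ell:=10\cdot2^\ell R/n.$$
Choose signs $\sigma_i$ greedily so that all partial sums of $\sigma_i(y_i-x_i)$ lie in $[-\gamma_\ell,\gamma_\ell]$. Give $y_i$ to the first child if $\sigma_i=1$, and $x_i$ otherwise. The second child receives the other elements.

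By Taylor's formula and summation by parts, the values of $e$ on the two children differ by
$$\Big|\sum_i\sigma_i\big(h(y_i)-h(x_i)\big)\Big|\le\gamma_\ell\Big(\max|h'|+2\int|h''|\Big)\le\frac{30\cdot2^\ell}nH.$$
Let $e_\ell$ be the largest $|e|$ at depth $\ell$. Then $e_0\le4H$ and $e_{\ell+1}\le e_\ell/2+15\cdot2^\ell H/n$. Induction gives
$$e_\ell\le(4\cdot2^{-\ell}+10\cdot2^\ell/n)H.$$
Order $S$ by the leaves of the tree. An initial segment is a disjoint union of nodes at distinct depths, so its $|e|$ is at most $\sum_{\ell=0}^ae_\ell\le28H$. ∎

## Appendix C: Construction of Codes of Order $m$

We use two classical inequalities.

- A real trigonometric polynomial $g$ of degree at most $M$ satisfies $\int_0^{2\pi}|g'|\le M\int_0^{2\pi}|g|$ [20].
- A real polynomial $p$ of degree at most $m$ satisfies $\int_0^N|p'|\le C_0m^2N^{-1}\int_0^N|p|$, with $C_0$ absolute [21]. We take $C_0$ to be a positive integer.

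Put $Q=640M$ and $C_1=10240C_0$, and assume $N\ge C_1Mm^2$. Let $\mathcal V$ be the finite-dimensional real space of functions
$$f(\varphi,t)=\operatorname{Re}\sum_{d=1}^{M-1}e^{jd\varphi}p_d(t),$$
where the $p_d$ are complex polynomials of degree less than $m$. It suffices to find phases $\varphi_k$ such that
$$\sum_{k=0}^{N-1}f(\varphi_k,k)=0\quad\text{for all }f\in\mathcal V.\tag{C.1}$$
Indeed, (C.1) gives $\sum_ke^{jd\varphi_k}p(k)=0$ for $1\le d<M$, and conjugation covers negative $d$. The codes $\lambda_{s,k}=e^{js\varphi_k}$ then have order $m$.

The space $\mathcal V$ is closed under both partial derivatives, which we denote by subscripts. With $\|g\|=\frac1{2\pi}\int_0^N\!\int_0^{2\pi}|g|\,d\varphi\,dt$, the two inequalities give
$$\|g_\varphi\|\le M\|g\|,\qquad\|g_t\|\le\frac{\|g\|}{16Q}\qquad(g\in\mathcal V).\tag{C.2}$$

### A. Initial Phases

Split the chips into consecutive blocks with lengths in $[Q,2Q)$. In a block $\{b,\dots,b+R-1\}$, use the ordering of Lemma 1 and assign to chip $b+k_n$ the phase $\varphi^0_{b+k_n}=2\pi(n-1)/R$.

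Associate with this chip the cell $[2\pi(n-1)/R,\,2\pi n/R]\times[b,b+R]$. The cell contains the chip's point $(\varphi_k^0,k)$ and has measure one under $d\varphi\,dt/2\pi$. The cells tile $[0,2\pi]\times[0,N]$.

On a rectangle with sides $w_1,w_2$, the oscillation of $g$ is at most the mean of
$$w_1|g_\varphi|+w_2|g_t|+2w_1w_2|g_{\varphi t}|.$$
To see this, join two points by one horizontal and one vertical segment. On each segment, apply $\max|u|\le\operatorname{mean}|u|+\int|u'|$ to the derivative, in the transverse variable.

Here $w_1\le2\pi/Q$ and $w_2\le2Q$. By (C.2), the oscillations over all cells sum to at most $\|g\|/2$. Therefore
$$\tfrac12\|g\|\le\sum_k|g(\varphi_k^0,k)|\le\tfrac32\|g\|\qquad(g\in\mathcal V).\tag{C.3}$$

### B. Initial Error

Every $f\in\mathcal V$ has zero mean in $\varphi$, so
$$f(\varphi_k^0,k)=\int_0^{2\pi}\Big(\frac\varphi{2\pi}-\mathbf 1\{\varphi_k^0<\varphi\}\Big)f_\varphi(\varphi,k)\,d\varphi.$$
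Sum this over one block. Fix $\varphi$ and put $h=f_\varphi(\varphi,\cdot)$. The chips with $\varphi_k^0<\varphi$ are the first $L=\lceil\varphi R/2\pi\rceil$ in the ordering, and $|\varphi/2\pi-L/R|\le1/R$. By Lemma 1, the summed integrand has modulus at most
$$\max|h|+30H\le\frac1R\int|h|+31\int|h'|+30R\int|h''|,$$
with integrals over $[b,b+R]$. Summing over blocks, integrating over $\varphi$ and using (C.2) gives
$$\Big|\sum_kf(\varphi_k^0,k)\Big|\le\frac{2\pi}Q\Big(1+\frac{31}{16}+\frac{60}{256}\Big)\|f_\varphi\|\le\frac{20}Q\|f_\varphi\|.\tag{C.4}$$

### C. Correction

We use the iteration of Graves [22]. Give $\mathcal V$ the norm $\|f_\varphi\|$, and write $|\cdot|_*$ for the dual norm. For $u\in\mathbb R^N$, define the functionals
$$\mathsf F(u)f=\sum_kf(\varphi_k^0+u_k,k),\qquad\mathsf L(u)f=\sum_ku_kf_\varphi(\varphi_k^0,k).$$
By the lower bound in (C.3) and the Hahn–Banach theorem, every functional $\xi$ on $\mathcal V$ equals $\mathsf L(u)$ for some $u$ with $\|u\|_\infty\le2|\xi|_*$.

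Suppose $\|v\|_\infty\le1/(8M)$. Expanding in a Taylor series in $\varphi$, and using (C.2) and (C.3) on each term, gives
$$\sum_k|f_\varphi(\varphi_k^0+v_k,k)-f_\varphi(\varphi_k^0,k)|\le\tfrac32(e^{1/8}-1)\|f_\varphi\|\le\tfrac14\|f_\varphi\|.$$
Integrating along a segment, we obtain for $u,u'$ in this ball
$$|\mathsf F(u')-\mathsf F(u)-\mathsf L(u'-u)|_*\le\tfrac14\|u'-u\|_\infty.\tag{C.5}$$

Start from $u^{(0)}=0$. Set $u^{(i+1)}=u^{(i)}+w$, where $\mathsf L(w)=-\mathsf F(u^{(i)})$ and $\|w\|_\infty\le2|\mathsf F(u^{(i)})|_*$. By (C.4) and (C.5), induction gives
$$|\mathsf F(u^{(i)})|_*\le2^{-i}\cdot20/Q.$$
The step lengths sum to at most $80/Q=1/(8M)$, so the iterates stay in the ball and converge. Their limit $u$ has $\mathsf F(u)=0$, which is (C.1). ∎

## Appendix D: Converse Bounds

### A. A Weighted Welch Inequality

Let $L=\lfloor M/2\rfloor$, so that $M/3\le L\le M/2$. Suppose that $g_0,\dots,g_{N-1}\ge0$ satisfy
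$$\sum_{k\ge L}g_k\le\frac14\sum_{k<L}g_k.\tag{D.1}$$
We claim that
$$\sum_{s\ne r}\Big|\sum_kg_k\lambda^*_{r,k}\lambda_{s,k}\Big|^2\ge\frac{M^2}5\sum_kg_k^2.\tag{D.2}$$
The sum over all pairs $(s,r)$ equals
$$\sum_{k,l}g_kg_l\Big|\sum_s\lambda_{s,k}\lambda^*_{s,l}\Big|^2\ge M^2\sum_kg_k^2.$$
By (D.1) and the Cauchy–Schwarz inequality, the pairs with $s=r$ contribute
$$M\Big(\sum_kg_k\Big)^2\le\frac{25}{16}ML\sum_kg_k^2\le\frac{25}{32}M^2\sum_kg_k^2.$$
Subtracting proves (D.2).

### B. A Polynomial Weight

Chebyshev-type test polynomials are used for a single sequence in [13]. Given an integer $\nu\ge1$ and $t_0>0$, put $\tau=t_0/\nu^2$ and
$$\psi(t)=\Big(\frac{\sin\nu x}{\nu\sin x}\Big)^4,\qquad t=t_0\sin^2x.$$
This is the square of a real polynomial in $t$ of degree $\nu-1$. It has three properties.

1. On $[0,t_0]$, we have $\psi(t)\le\min(1,\tau^2/t^2)$.
2. On $[0,\tau]$, we have $\psi\ge(2/\pi)^4>0.16$, because there $\nu x\le\pi/2$.
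3. For all real $t$, we have $\psi(t)\le(2+4|t|/t_0)^{2\nu-2}$. This follows from Chebyshev's bound $|p(y)|\le(2|y|)^{\deg p}\max_{[-1,1]}|p|$ for $|y|\ge1$.

Now let $N\ge M$. Suppose that a nonnegative function $g$ and a number $\tau$ satisfy
$$\tau\le L/56,\qquad g\ge1/7\ \text{on }[0,\tau],\qquad g(t)\le\tau^2/t^2\ \text{on }(0,N].\tag{D.3}$$
Then $\sum_{k<L}g(k)\ge\tau/7$, while $\sum_{L\le k<N}g(k)\le2\tau^2/L\le\tau/28$. Thus $g_k=g(k)$ satisfies (D.1), and $\sum_{0\le k<N}g_k^2\ge\tau/49$.

### C. Converse of Theorem 2

Codes of order $m\ge1$ are orthogonal, so $N\ge M$. Take $t_0=N$, $\nu=\lceil\sqrt{56N/L}\,\rceil$ and $g=\psi$. Then (D.3) holds, so the left side of (D.2) is positive. The order therefore cannot exceed $\deg\psi$:
$$m\le2\nu-2<2\sqrt{168N/M}.$$
This gives $N>Mm^2/672$. ∎

### D. Proof of (4)

Note that $\epsilon M=W/K\le1$. Put $\gamma=\pi\epsilon/(2\nu)$ and
$$g(t)=\psi(t)\Big(\frac{\sin\gamma t}{\gamma t}\Big)^{2\nu}.$$
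Choose the parameters according to the bandwidth:

- (a) If $W\le\sqrt K$, take $t_0=N$ and $\nu=\lceil\sqrt{56N/L}\,\rceil$.
- (b) If $W>\sqrt K$, take $\nu=\lceil1344/(\pi\epsilon L)\rceil$ and $t_0=12/\gamma$.

In both cases $L/224\le\tau\le L/56$. On $[0,\tau]$, the second factor of $g$ is at least $1-(\pi\epsilon\tau)^2/12>0.99$, so $g\ge1/7$ there. The bound $g\le\tau^2/t^2$ holds on $(0,t_0]$ by property 1. In case (b), it also holds for $t>t_0$, since property 3 gives
$$g(t)\le\Big(\frac{6t}{t_0}\Big)^{2\nu-2}\Big(\frac{12t}{t_0}\Big)^{-2\nu}=\frac{\nu^4}{36\cdot4^\nu}\,\frac{\tau^2}{t^2}\le\frac{\tau^2}{t^2}.$$
This verifies (D.3).

Next put $y=2+4/(\gamma t_0)$. Property 3 gives $g(t)\le y^{2\nu-2}\min\{1,(\gamma t)^{-2}\}$ on $\mathbb R$, so
$$\int_{\mathbb R}g^2\le3y^{4\nu}/\gamma.$$
The function $g$ is entire of exponential type at most $\pi\epsilon\le\pi/2$. By the Paley–Wiener and sampling theorems, the Fourier transform of $(g(k))_{k\in\mathbb Z}$ is supported in $\Omega$, and $\sum_{k\in\mathbb Z}g(k)^2=\int g^2$. Parseval's identity and the Cauchy–Schwarz inequality then give
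$$\Big|\sum_{k=0}^{N-1}g(k)\lambda^*_{r,k}\lambda_{s,k}\Big|^2\le\frac{3y^{4\nu}}\gamma\cdot\frac1{2\pi}\int_\Omega|X_{sr}|^2d\theta.$$
Sum over $s\ne r$ and apply (D.2). Since $\tau\gamma\ge cW/(K\nu)$, we find
$$\bar{\mathcal J}\ge\frac{\tau\gamma}{735\,Ky^{4\nu}}\ge\frac cW\cdot\frac{(W/K)^2}{\nu\,y^{4\nu}}.\tag{D.4}$$

In case (a), we have $\nu\le C\sqrt K$, $y\le C(1+\sqrt K/W)$ and $\Phi\ge\sqrt K\ln2$. In case (b), we have $\nu\le CK/W$, $y=7/3$ and $\Phi\ge(K/W)\ln2$. In either case $\Phi\ge\ln2$, and each of $\nu\ln y$, $\ln\nu$ and $\ln(K/W)$ is at most $C\Phi$. Hence (D.4) implies (4). ∎

## Appendix E: Achievability of the Optimal Crosstalk

Split the chips into segments of length at most $\ell$, and use a code set of order $m$ on each segment. For $\theta\in\Omega$, approximate $e^{-jk\theta}$ on each segment by its Taylor polynomial of degree $m-1$ about the midpoint. The error $\varepsilon_k$ satisfies
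$$|\varepsilon_k|\le\delta:=\Big(\frac{e\pi\epsilon\ell}{2m}\Big)^m.$$
For $s\ne r$ the polynomial parts cancel, so $X_{sr}(\theta)=\sum_k\lambda_{s,k}\lambda^*_{r,k}\varepsilon_k$. The vectors $(\lambda_{s,k}/\sqrt N)_k$ are orthonormal. Bessel's inequality gives $\sum_{s\ne r}|X_{sr}(\theta)|^2\le N^2\delta^2$, with no factor of $M$. Therefore
$$\mathcal J_r\le W\delta^2.\tag{E.1}$$
Put $\alpha=e\pi\sqrt{C_1}$ and $c_1=1/(2\alpha^2)$.

*Narrow filters, $W\le c_1\sqrt K$.* Use one segment and $m=\lfloor\sqrt{K/C_1}\rfloor$, as Theorem 2 allows. Since $W\ge1$, we have $K\ge C_1$ and hence $m\ge\frac12\sqrt{K/C_1}$. With $x=\sqrt K/W\ge2\alpha^2$,
$$\delta\le(\alpha/x)^m\le(1+x)^{-m/2}\le e^{-c\Phi}.$$

*Wide filters, $W>c_1\sqrt K$.* Put
$$c_2=\min\Big\{\frac{c_1}{\sqrt{C_1}},\frac1{e^2\pi C_1}\Big\},\qquad m=\lfloor c_2K/W\rfloor.$$
If $m\ge1$, then $\ell_0=C_1Mm^2\le N$. Use segments with lengths in $[\ell_0,2\ell_0)$, to which Theorem 2 applies. Since $\Phi\le K/W$,
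$$\delta\le(e\pi C_1mW/K)^m\le e^{-m}\le e^{1-c_2\Phi}.$$
If $m=0$, then $\Phi<1/c_2$, and the codes of Proposition 2, part 2, already satisfy $\mathcal J_r\le CWe^{-c\Phi}$.

Thus $\mathcal J^*\le CWe^{-c\Phi}$ in all cases. Proposition 2 also gives $\mathcal J^*\le1/W$, which proves (5).

Multiply the first bound raised to the power $1/3$ by the second raised to the power $2/3$. This gives $\mathcal J^*\le CW^{-1/3}e^{-c\Phi}$. Since $\Phi+\ln W\ge\frac12\ln K$, the leading constant is absorbed for large $K$. Together with (4), this proves (6). ∎

## Appendix F: Random and Periodic Codes

Random codes have $\mathbb E|X_{sr}(\theta)|^2=N$ for $s\ne r$, which proves part 1.

For the lower bound in part 3, use the triangle function $(1-|\theta|/\pi\epsilon)_+$, which lies below the indicator of $\Omega$. Its Fourier coefficients $w_k$ are nonnegative, with $w_0=\epsilon/2$. Hence
$$\frac1{2\pi}\int_\Omega\sum_{s,r}|X_{sr}|^2\ge\sum_{k,l}w_{k-l}\Big|\sum_s\lambda_{s,k}\lambda^*_{s,l}\Big|^2\ge\frac\epsilon2NM^2.$$
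The terms with $s=r$ contribute at most $MN$, so $\bar{\mathcal J}\ge\beta-1$.

For the upper bounds, take $n\le M$ and $\lambda_{s,k}=e^{2\pi js(k\bmod n)/M}$. Let $\ell_i$ be the number of chips congruent to $i$ modulo $n$. Then
$$\sum_s|X_{sr}(\theta)|^2=M\sum_{i=0}^{n-1}\Big|\sum_{l=0}^{\ell_i-1}e^{-jln\theta}\Big|^2.$$
After division by $2\pi N$, the integral over $|\theta|\le\pi/n$ equals $M/n$. If $1<n\epsilon<2$, bound each inner sum by $1/|\sin(n\theta/2)|$ on the rest of $\Omega$. Subtracting $\mathfrak D$ and using (3) gives
$$\mathcal J_r\le\frac Mn-1+\frac4{\pi^2W}+\frac2{\pi^2K(1-n\epsilon/2)},$$
where the last term is absent if $n\epsilon\le1$.

The choice $n=M$ proves part 2. For part 3, fix $\delta\in(0,1)$ and take $n=\min\{M,\lfloor2(1-\delta)/\epsilon\rfloor\}$. Then $K\to\infty$ and $M/n\to\max\{1,\beta_0/(1-\delta)\}$. Letting $\delta\to0$ completes the proof. ∎

## Appendix G: Binary Codes

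Let $b$ be the largest integer with $2^b\le1/(\pi\epsilon)$. Then $2^b$ divides $N$, and $2^b/M>K/(2\pi W)\ge1$. Give a word $v\in\{0,1\}^b$ the weight
$$\operatorname{wt}(v)=\sum_{i=0}^{b-1}(b-i)v_i.$$
For every $x>0$, the number of words of weight at most $z$ is at most
$$e^{xz}\prod_{i\ge1}(1+e^{-xi})\le\exp\Big(xz+\frac{\pi^2}{12x}\Big).$$
The best $x$ gives $\exp(\pi\sqrt{z/3})$. Take $z=(3/\pi^2)\ln^2(2^b/M)$, so that this bound equals $2^b/M$. Greedy selection then produces words $v_0,\dots,v_{M-1}$ with $\operatorname{wt}(v_s\oplus v_r)>z$ for $s\ne r$.

Set $\lambda_{s,k}=(-1)^{\sum_iv_{s,i}k_i}$, where $k_i$ is the $i$th binary digit of $k$. With $v=v_s\oplus v_r$,
$$X_{sr}(\theta)=\prod_{i=0}^{b-1}\big(1+(-1)^{v_i}e^{-j2^i\theta}\big)\sum_{l=0}^{N/2^b-1}e^{-j2^bl\theta}.$$
On $\Omega$ we have $|\theta|\le2^{-b}$, so the product has modulus at most $2^{b-\operatorname{wt}(v)}$. The squared modulus of the sum integrates over $\Omega$ to at most $2\pi N/4^b$. Thus $\mathfrak D^{s,r}\le4^{-\operatorname{wt}(v)}$.

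For fixed $r$ the words $v_s\oplus v_r$ are distinct, so
$$\mathcal J_r\le2^{-z}\sum_v2^{-\operatorname{wt}(v)}\le2^{-z}\prod_{i\ge1}(1+2^{-i})<3\cdot2^{-z}.$$
Since $3\ln2/\pi^2>1/5$, the proposition follows. ∎
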